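# Comparison of Dirichlet Forms for MCMC Optimal Scaling with Dependent Proposals on Large Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random walk Metropolis (RWM) algorithm is tuned by choosing the law of its increments. Optimal scaling theory for Gibbs measures treats increments with independent coordinates, and leaves open how much is gained by correlating them. For Gaussian fields the gain is unbounded, since a suitable covariance removes critical slowing down. We prove that the gain is bounded for finite-range lattice Gibbs measures whose single-site potential is sufficiently convex at infinity. This class contains the $\varphi^4$ model in every dimension and at every temperature. For a translation-invariant target on $n$ sites, no increment law has a spectral gap larger than a constant times that of i.i.d. Gaussian increments of variance $\tau^2/n$. Likewise, no preconditioning matrix with bounded diagonal increases the gap of the Langevin diffusion by more than a constant factor. In particular, Fourier acceleration and random-scan multigrid Metropolis cannot lower the dynamical critical exponent. The proofs compare Dirichlet forms in finite volume and use no mixing or uniqueness assumption.

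## 1. Introduction

Section 1.1 explains the problem, Section 1.2 lists the results, and Section 1.3 describes the layout of the paper.

### 1.1 Background and motivation

The RWM algorithm samples from a density $\pi$ on $\mathbb R^n$ by proposing a move $x\mapsto x+R$ and accepting it with probability $1\wedge\pi(x+R)/\pi(x)$. Optimal scaling asks which law of $R$ makes the chain fastest. For product targets and i.i.d. Gaussian coordinates $R_i$, Roberts, Gelman and Gilks [20] found that the variance should be $\tau^2/n$, with $\tau$ tuned to the acceptance rate $0.234$. Breyer and Roberts [4] extended this to Gibbs measures on $\mathbb Z^d$. Zanella, Bédard and Kendall [23] introduced Dirichlet forms to the problem, and Ning [18] applied them to Gibbs measures on large graphs.

These works optimize one scalar within the family of independent increments. The concluding section of [18] names two matters outside its scope: correlated increments and phase transitions. The two belong together. Near a phase transition the target has long-range correlations and local algorithms slow down, so this is where correlated increments appear most promising.

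Statisticians commonly match the covariance of $R$ to that of the target [11, 21]. Physicists pursue the same idea through Fourier acceleration [3] and multigrid Monte Carlo [9]. For Gaussian fields these methods remove critical slowing down. For the $\varphi^4$ model, Goodman and Sokal [9] argued from simulations and heuristics that multigrid updates gain only a constant factor.

The difficulty in proving such a statement is that the relaxation time of the local dynamics is usually unknown, even in its exponent. One cannot hope to write down a test function that matches it. Instead, we show how to turn an arbitrary slow function of the local dynamics into a slow function of the competing algorithm.

### 1.2 Summary of our contributions

1. **Optimization over all proposals.** For homogeneous targets, the i.i.d. Gaussian proposal with variance $\tau^2/n$ maximizes the spectral gap over all symmetric increment laws, up to a constant independent of $n$ (Theorem 3.8). The competing law may be correlated, heavy-tailed or singular, and may be chosen with full knowledge of the target. For inhomogeneous targets the same holds against every law that does not concentrate its effort on particular sites.

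2. **Limits of linear preconditioning.** A preconditioner with diagonal entries at most one can have eigenvalues as large as $n$. Nevertheless it increases the Langevin gap by at most a constant factor (Theorem 3.2 and Corollary 3.7). A related speed limit holds for Hamiltonian dynamics.

3. **Validity through phase transitions.** The constants depend only on local bounds on the Hamiltonian and on the geometry of the graph. The results hold at criticality, under phase coexistence, and for couplings of mixed sign. They also bound the asymptotic variance of each observable.

4. **Technical contributions.** We prove that shifting a Gibbs measure by $r$ always costs relative entropy at least $\kappa|r|^2$. We combine this with the Bochner identity to bound the flux of a preconditioned diffusion. We then show that every Metropolis Dirichlet form is dominated by a diffusion form whose matrix has bounded trace.

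### 1.3 Organization of the paper

Section 2 sets up the model and reviews earlier work. Section 3 states the comparison theorems and deduces the optimality result. Section 4 contains the proofs, with a sketch before each of the two main arguments. Section 5 discusses what remains open.

## 2. Optimal scaling for the RWM algorithm

We define the target in Section 2.1 and the samplers in Section 2.2. Known results are recalled in Section 2.3.

### 2.1 Gibbs measures

Let $G=(V,E)$ be a finite graph with $|V|=n$. The target is the density on $\mathbb R^V$ given by
$$
\pi(x)\propto e^{-H(x)},\qquad H(x)=\sum_{i\in V}U(x_i)+\Psi(x).
$$
Here $U$ is the single-site potential. The term $\Psi$ contains the interactions, external fields and boundary conditions.

We write $\mathbb E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the expectation, inner product and norm of $L^2(\pi)$. The Euclidean norm is $|\cdot|$, and $D_i$, $D_{ij}$ are partial derivatives.

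For $Q\subset V$, let $\pi_Q$ be the conditional law of $x_Q$ given the other coordinates, with expectation $\mathbb E_Q$ and variance $\operatorname{Var}_Q$. Statements about $\pi_Q$ are meant for every value of those coordinates. We write $N(Q)$ for $Q$ together with its neighbours, and $r_Q=r\mathbf 1_Q$ for a vector $r$.

### 2.2 RWM sampler

Let $q$ be any symmetric probability measure on $\mathbb R^V$. The RWM chain with increments $R\sim q$ has Dirichlet form
$$
\mathcal E_q(f)=\frac12\int \mathcal J_r(f)\,q(dr),\qquad 
\mathcal J_r(f)=\int\big(f(x+r)-f(x)\big)^2w_r(x)\,dx,
$$
where $w_r(x)=\pi(x)\wedge\pi(x+r)$. Fix $\tau>0$ and write $\mathcal E_\tau$ for the classical choice $q_\tau=\mathcal N(0,\tau^2n^{-1}I)$.

For a matrix $\Sigma\succeq0$, the preconditioned Langevin diffusion $dX=-\Sigma\nabla H\,dt+\sqrt{2\Sigma}\,dB$ has Dirichlet form
$$
\mathcal D_\Sigma(f)=\mathbb E[\nabla f\cdot\Sigma\nabla f],\qquad f\in\mathcal W:=W^{1,2}(\pi).
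$$
Put $\mathcal D=\mathcal D_I$. For a set $B\subset V$, put $\mathcal D_B(f)=\sum_{i\in B}\mathbb E(D_if)^2$.

For any of these forms $\mathcal A$, let $\operatorname{gap}(\mathcal A)=\inf_f\mathcal A(f)/\operatorname{Var}f$. Throughout, $\lambda=\operatorname{gap}(\mathcal D)$.

### 2.3 Existing results

The limit theorems of [4, 18, 20, 23] identify the best $\tau$ for the limiting diffusion. The best covariance has been studied for rescaled product targets [21] and for block-i.i.d. targets [17].

For strongly log-concave targets, Andrieu, Lee, Power and Wang [1] bound $\operatorname{gap}(\mathcal E_\tau)$ with the correct order in $n$, and Power [19] treats steep potentials. Hird and Livingstone [13] study the effect of linear preconditioning on the condition number. Strong log-concavity that is uniform in the volume excludes phase transitions.

The closest rigorous result known to us that covers all proposals is due to Caracciolo, Pelissetto and Sokal [5]. It bounds the autocorrelation time below by a multiple of $\operatorname{Var}H$, that is, $n$ times the specific heat. At a critical point this is expected to be far smaller than $n/\lambda$.

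Grabenstein and Pinn [10] used the mean energy cost of a shift as a heuristic criterion for the failure of multigrid updates. That quantity is the subject of our Lemma 4.1.

## 3. Our main results

Section 3.1 collects standard tools, and Section 3.2 states three comparisons of Dirichlet forms. Section 3.3 discusses the assumptions. Section 3.4 draws the conclusions for sampling.

### 3.1 Preliminaries

A measure satisfies the logarithmic Sobolev inequality (LSI) with constant $C$ if $\operatorname{Ent}(f^2)\le C\int|\nabla f|^2$. We use the following facts from [2, Chapter 5].

- A density $e^{-\phi}$ with $\nabla^2\phi\succeq mI$ satisfies the LSI with constant $2/m$.
- Adding a bounded function $W$ to $\phi$ multiplies the constant by at most $e^{\operatorname{osc}W}$.
- The LSI passes to product measures with the same constant.
- The LSI implies the Poincaré inequality and sub-Gaussian concentration of Lipschitz functions.

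We also use that, for $H\in C^2$ and a constant matrix $A\succ0$, the operator $g\mapsto-\operatorname{div}(A\nabla g)+\nabla H\cdot A\nabla g$ is essentially self-adjoint on $C_c^\infty$ in $L^2(\pi)$ [22]. The space $C_c^\infty$ is dense in $\mathcal W$.

For $\phi\in L^2(\pi)$ with mean zero, define
$$
\mathcal A^*(\phi)=\sup_f\{2\langle\phi,f\rangle-\mathcal A(f)\}=\sup_f\frac{\langle\phi,f\rangle^2}{\mathcal A(f)}.
$$
Then $1/\operatorname{gap}(\mathcal A)=\sup_\phi\mathcal A^*(\phi)/\|\phi\|^2$. The asymptotic variance of the ergodic averages of $\phi$ is $v_q(\phi)=2\mathcal E_q^*(\phi)-\|\phi\|^2$ for the RWM chain and $2\mathcal D_\Sigma^*(\phi)$ for the diffusion [15].

**Lemma 3.1.** *Suppose that for every $f$ in a core of $\mathcal A$ there is $F$ with $\|f-F\|^2+\mathcal B(F)\le C\mathcal A(f)$. Then $\mathcal A^*(\phi)\le C(\|\phi\|^2+\mathcal B^*(\phi))$.*

*Proof.* We have $|\langle\phi,f\rangle|\le\|\phi\|\|f-F\|+\mathcal B^*(\phi)^{1/2}\mathcal B(F)^{1/2}$. Apply the Cauchy–Schwarz inequality to the right side. ∎

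### 3.2 Dirichlet forms

The following assumptions are in force for the rest of the paper.

- **Assumption (A1).** All degrees in $G$ are at most $\Delta$. There is a function $\ell(\cdot)$ such that, for every $\epsilon>0$ and all weights $a_i\ge0$, some $Z\subset V$ satisfies $\sum_{i\in Z}a_i\le\epsilon\sum_{i\in V}a_i$ and leaves only connected components of size at most $\ell(\epsilon)$ in $G-Z$. We call these components *blocks*.

- **Assumption (A2).** $\Psi\in C^2$, and $J_{ij}:=\sup|D_{ij}\Psi|$ vanishes unless $i=j$ or $i\sim j$. For a constant $J$ and all $i$, we have $\sum_jJ_{ij}\le J$ and $|D_i\Psi(0)|\le J$.

- **Assumption (A3).** $U\in C^2$ and $\liminf_{|t|\to\infty}U''(t)>J$. For some $\gamma\ge0$, $U''(t)\asymp|t|^\gamma$ as $|t|\to\infty$.

Here $\asymp$ means that the ratio lies between two positive constants. Constants $c,C$ depend only on $U$, $J$, $\Delta$, $\ell(\cdot)$ and, where it appears, $\tau$. They never depend on $n$, $\Sigma$ or $q$.

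The first comparison says that a function of small gradient can be modified slightly so that its energy is small for a given preconditioner.

**Theorem 3.2.** *Let $\Sigma\succeq0$ satisfy $\max_i\Sigma_{ii}\le1$. For every $f\in\mathcal W$ there is $F\in\mathcal W$ with*
$$
\|f-F\|^2+\mathcal D_\Sigma(F)\le C\,\mathcal D(f).
$$

The second comparison reduces arbitrary jumps to diffusions. Define the *load* of a proposal by
$$
\Lambda(q)=\max_{i\in V}\int\frac{r_i^2}{1+|r|^2}\,q(dr).
$$
The $n$ integrals sum to at most one. Hence $\Lambda(q)\le1/n$ whenever $q$ is invariant under a transitive group of permutations of $V$. Also $\Lambda(q)\le\tau^2/n$ whenever every $R_i$ has variance at most $\tau^2/n$, whatever the joint law.

**Theorem 3.3.** *For every symmetric $q$ there is $\Sigma\succeq0$ with $\max_i\Sigma_{ii}\le1$ such that*
$$
\mathcal E_q(F)\le C\Lambda(q)\,\mathcal D_\Sigma(F)\qquad\text{for all }F\in\mathcal W.
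$$

The third comparison is an elementary smoothing estimate for the classical proposal. Arguments of this kind are familiar in the spectral theory of Metropolis chains; see [6].

**Proposition 3.4.** *For every bounded $f$ there is $g\in\mathcal W$ with $\|f-g\|^2+n^{-1}\mathcal D(g)\le C\,\mathcal E_\tau(f)$.*

### 3.3 Comparison and examples

Compared with [4, 18], we require convexity at infinity. We do not require uniqueness of the infinite-volume state, mixing, or a bound on $U''$.

Assumption (A1) is known as weighted hyperfiniteness [8]. It holds uniformly for graphs in $\mathbb R^d$ with bounded edge lengths and boundedly many vertices per unit cube. To see this, delete the vertices within one edge length of a randomly translated grid of mesh $s$. Each vertex is deleted with probability $O(1/s)$, and the components have $O(s^d)$ vertices. The same construction works on discrete tori.

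**Example 3.5 (The $\varphi^4$ model).** On the torus $(\mathbb Z/L\mathbb Z)^d$, take
$$
U(t)=gt^4+\nu t^2,\qquad \Psi(x)=-\beta\sum_{\{i,j\}\in E}x_ix_j,\qquad g>0.
$$
The assumptions hold for all $d$ and $\nu$, uniformly in $L$ and in $\beta$ in any bounded interval. They also allow bounded random couplings and fields. Other admissible potentials include $|t|^3$, and $at^2/2-\log\cosh(bt)$ with $a>J$.

**Example 3.6 (The strict inequality in (A3) is needed).** Let $d\ge3$, let $\Delta_L$ be the Laplacian of the torus, and let $\pi=\mathcal N(0,\Sigma)$ with $\Sigma=(-\Delta_L+L^{-2})^{-1}$. Here $U''=2d+L^{-2}$ and $J=2d$, so the margin in (A3) tends to zero. The entries $\Sigma_{ii}$ stay bounded, yet $\operatorname{gap}(\mathcal D_\Sigma)=1$ and $\lambda=L^{-2}$. Thus Fourier acceleration gains a factor $L^2$.

### 3.4 Optimality of independent proposals

**Corollary 3.7.** *Let $\Sigma\succeq0$ satisfy $\max_i\Sigma_{ii}\le1$.*

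1. *We have $\operatorname{gap}(\mathcal D_\Sigma)\le C\lambda$, and $\mathcal D^*(\phi)\le C(\|\phi\|^2+\mathcal D_\Sigma^*(\phi))$ for every centred $\phi$.*
2. *Let $(X_t)$ have absolutely continuous paths, with $X_t\sim\pi$ and $\mathbb E[\dot X_t\dot X_t^{\mathsf T}\mid X_t]\preceq\Sigma$. Then for $f\in\mathcal W$,*
$$
\mathbb E\big(f(X_t)-f(X_0)\big)^2\le C(1+t^2)\,\mathcal D(f).
$$

Part 2 applies to stationary Hamiltonian and kinetic Langevin dynamics with mass matrix $\Sigma^{-1}$. When $\lambda$ is small, they need time at least $c\lambda^{-1/2}$ to decorrelate, for every such mass matrix.

*Proof.* The bound on $\mathcal D^*$ follows from Theorem 3.2 and Lemma 3.1. It gives $1/\lambda\le C(1+1/\operatorname{gap}(\mathcal D_\Sigma))$, so it remains to show that $\operatorname{gap}(\mathcal D_\Sigma)\le C$.

By (A2) and (A3), $x\cdot\nabla H\ge c\sum_i|x_i|^{2+\gamma}-Cn$. Since $\mathbb E[x\cdot\nabla H]=n$, we obtain $\mathbb E|\nabla H|^2=\mathbb E\operatorname{tr}\nabla^2H\le Cn$. Therefore
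$$
n^2=\big(\mathbb E[(x-\mathbb Ex)\cdot\nabla H]\big)^2\le Cn\sum_i\operatorname{Var}x_i .
$$
So some coordinate has variance at least $c$. Using it as a test function proves part 1.

For part 2, take $F$ from Theorem 3.2. Differentiation along the path and Minkowski's inequality give $\mathbb E(F(X_t)-F(X_0))^2\le t^2\mathcal D_\Sigma(F)$, first for smooth $F$ and then by density. Replacing $F$ by $f$ at the two endpoints costs at most $2\|f-F\|$ in $L^2$. ∎

We can now answer the question of Section 1.1.

**Theorem 3.8.** *Under (A1)–(A3), $\operatorname{gap}(\mathcal E_\tau)\asymp\lambda/n$. Moreover:*

1. *For every symmetric $q$ and every centred $\phi\in L^2(\pi)$,*
$$
\operatorname{gap}(\mathcal E_q)\le Cn\Lambda(q)\operatorname{gap}(\mathcal E_\tau),\qquad
v_{q_\tau}(\phi)\le Cn\big(\|\phi\|^2+\Lambda(q)\,v_q(\phi)\big).
$$
2. *If $\pi$ is invariant under a transitive group of permutations of $V$, then*
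$$
\operatorname{gap}(\mathcal E_\tau)\ \le\ \sup_{q}\operatorname{gap}(\mathcal E_q)\ \le\ C\operatorname{gap}(\mathcal E_\tau),
$$
*where the supremum is over all symmetric probability measures. For invariant centred $\phi$, we also have $v_{q_\tau}(\phi)\le C(n\|\phi\|^2+v_q(\phi))$ for every $q$.*

*Proof.* Proposition 3.4 and Lemma 3.1 give $\mathcal E_\tau^*(\phi)\le C(\|\phi\|^2+n\mathcal D^*(\phi))$. Since $\lambda\le C$, this implies $\operatorname{gap}(\mathcal E_\tau)\ge c\lambda/n$.

Theorem 3.3 and Corollary 3.7 give
$$
\operatorname{gap}(\mathcal E_q)\le C\Lambda(q)\lambda,\qquad \mathcal D^*(\phi)\le C\big(\|\phi\|^2+\Lambda(q)\mathcal E_q^*(\phi)\big).
$$
Taking $q=q_\tau$ completes the proof that $\operatorname{gap}(\mathcal E_\tau)\asymp\lambda/n$. Combining the inequalities and using $\Lambda(q)\le1$ proves part 1.

For part 2, let $\bar q$ be the average of $q$ over the group, so that $\Lambda(\bar q)\le1/n$. The form $\mathcal E_q$ is linear in $q$. Hence $\operatorname{gap}(\mathcal E_q)$ is concave in $q$ and $\mathcal E_q^*(\phi)$ is convex in $q$. By invariance, $\operatorname{gap}(\mathcal E_{\bar q})\ge\operatorname{gap}(\mathcal E_q)$, and $v_{\bar q}(\phi)\le v_q(\phi)$ for invariant $\phi$. Apply part 1 to $\bar q$. ∎

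For the model of Example 3.5, let $\chi=n^{-1}\operatorname{Var}(\sum_ix_i)$ be the susceptibility. The test function $\sum_ix_i$ gives $\lambda\le1/\chi$, so
$$
\inf_q\frac1{\operatorname{gap}(\mathcal E_q)}\ \asymp\ \frac n\lambda\ \ge\ n\chi .
$$
If $\lambda=L^{-z+o(1)}$ at the critical point, then the best RWM algorithm relaxes in $L^{d+z+o(1)}$ steps. This covers Gaussian increments with any covariance. It also covers random-scan multigrid Metropolis, in which $R$ is a random multiple of a random coarse-grid basis vector. The prediction of [9] is thus confirmed for that version of the method, even if every coarse update is charged unit cost.

## 4. Technical proofs

Section 4.1 establishes the local estimates. Theorem 3.2, Theorem 3.3 and Proposition 3.4 are proved in Sections 4.2, 4.3 and 4.4.

### 4.1 The cost of a shift

By (A3), we can fix $m,M,K>0$ with $U''\ge J+3m-K\mathbf 1_{[-M,M]}$. Define the Taylor remainder
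$$
b_r(x)=H(x+r)-H(x)-r\cdot\nabla H(x).
$$
Since $-JI\preceq\nabla^2\Psi\preceq JI$, we have, in the sense of quadratic forms,
$$
\nabla^2H(x)+KI\asymp\operatorname{diag}\big((1+|x_i|)^\gamma\big).\tag{4.1}
$$
Taylor's formula with integral remainder then gives
$$
b_r(x)+\tfrac K2|r|^2\asymp\sum_ir_i^2(1+|x_i|+|r_i|)^\gamma,\tag{4.2}
$$
$$
b_r(x)\ge\tfrac32m|r|^2-2MK\sum_i|r_i|.\tag{4.3}
$$
If $u$ and $v$ have disjoint supports, then
$$
|H(x+u+v)-H(x+u)-H(x+v)+H(x)|\le\sum_{i,j}J_{ij}|u_i||v_j|.\tag{4.4}
$$
In particular, if $B$ is a union of pairwise non-adjacent sets, then $\pi_B$ is the product of their conditional laws.

Choose a bounded $W\in C^2$ with $W''\ge K$ on $[-M,M]$ and $W''\ge-2m$ everywhere. Then $H+\sum_iW(x_i)$ has Hessian at least $mI$. Section 3.1 yields:

**(L)** If $B$ is a union of pairwise non-adjacent sets of size at most $\ell$, then $\pi_B$ satisfies the LSI with a constant $C_\ell$.

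If $i\in Q$ and $|Q|\le\ell$, then (L) bounds all centred moments of $x_i$ under $\pi_Q$. For $a\ge0$, both the $L^1(\pi_Q)$ and $L^2(\pi_Q)$ norms of $(1+|x_i|+a)^\gamma$ are therefore comparable to $(1+|\mathbb E_Qx_i|+a)^\gamma$. By Minkowski's inequality,
$$
\mathbb E_QX^2\le C_\ell(\mathbb E_QX)^2\tag{4.5}
$$
whenever $X$ is comparable to a nonnegative combination of such functions.

**Lemma 4.1.** *There is $\kappa\in(0,m]$ such that, for every $Q\subset V$ and every $r$ supported in $Q$,*
$$
\mathbb E_Q\,b_r\ge\kappa|r|^2 .
$$
*Consequently the $Q\times Q$ submatrix of $\mathbb E_Q\nabla^2H$ is at least $2\kappa I$.*

The constant $\kappa$ does not depend on the size of $Q$. This is essential below.

*Proof.* Since $\mathbb E_QD_iH=0$ for $i\in Q$, the quantity $\mathbb E_Qb_r$ is the relative entropy $\mathrm{KL}(\pi_Q\,\|\,\pi_Q(\cdot+r))$.

For $i\in Q$, let $p_i\propto e^{-\phi}$ and $\tilde p_i\propto e^{-\tilde\phi}$ be the conditional laws of $x_i$ under these two measures. Thus
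$$
\phi(t)=H(t,x_{-i}),\qquad \tilde\phi(t)=H(t+r_i,x_{-i}+r_{-i}).
$$
Partition $Q$ into $\Delta+1$ independent sets. Apply the chain rule for relative entropy to each set and average. This gives
$$
\mathbb E_Qb_r\ge\frac1{\Delta+1}\sum_{i\in Q}\mathbb E_Q\,\mathrm{KL}(p_i\,\|\,\tilde p_i).
$$

Call $i$ *dominant* if $\sum_jJ_{ij}|r_j|\le(J+m)|r_i|$. Because $\sum_{i,j}J_{ij}|r_i||r_j|\le J|r|^2$, the dominant sites carry at least the fraction $m/(J+m)$ of $|r|^2$. It therefore suffices to prove $\mathrm{KL}(p_i\|\tilde p_i)\ge cr_i^2$ at each dominant site.

By reflection we may take $r_i>0$. Put $\theta=m/(J+3m)$. For $0\le s\le\theta$,
$$
\begin{aligned}
\tilde\phi'(t)-\phi'(t+sr_i)&\ge\int_{t+sr_i}^{t+r_i}U''-(J+m)r_i\\
&\ge mr_i-K\operatorname{Leb}\big([t,t+r_i]\cap[-M,M]\big).
\end{aligned}\tag{4.6}
$$
By (4.2) and (4.3),
$$
mt^2-C\le\phi(t)-\phi(0)-t\phi'(0)\le C(1+|t|)^{2+\gamma}.\tag{4.7}
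$$
By (L), $\tilde p_i$ is sub-Gaussian. The entropy inequality then gives $\mathrm{KL}(p_i\|\tilde p_i)\ge c(\operatorname{mean}p_i-\operatorname{mean}\tilde p_i)^2$. Put $r_0=2MK/m$ and distinguish three cases.

*Case 1: $r_i\ge r_0$.* By (4.6), the ratio $\tilde p_i(t)/p_i(t+\theta r_i)$ is nonincreasing. Hence $\operatorname{mean}\tilde p_i\le\operatorname{mean}p_i-\theta r_i$.

*Case 2: $r_i<r_0$ and $|\phi'(0)|\ge h_0$,* for a large constant $h_0$. Let $\zeta(t)$ be $t$ clipped to $[-M-r_0,M+r_0]$, and put $\nu_a(t)\propto p_i(t+\theta r_i)e^{a\zeta(t)}$. By (4.6), $\tilde p_i/\nu_{Kr_i}$ is nonincreasing.

For $0\le a\le Kr_0$, the ratio $\nu_a/\nu_0$ is bounded and $\nu_0$ has bounded variance. Hence
$$
\frac d{da}\operatorname{mean}\nu_a=\operatorname{Cov}_{\nu_a}(t,\zeta)\le C(\operatorname{Var}_{\nu_0}\zeta)^{1/2}.
$$
By (4.7), $\nu_0$ escapes uniformly to $\pm\infty$ as $\phi'(0)\to\mp\infty$, so $\operatorname{Var}_{\nu_0}\zeta\to0$. Fix $h_0$ so that the derivative is at most $\theta/(2K)$. Then $\operatorname{mean}\tilde p_i\le\operatorname{mean}p_i-\theta r_i/2$.

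*Case 3: $r_i<r_0$ and $|\phi'(0)|<h_0$.* By (4.7), $p_i\ge c$ on $[M,M+1]$. On this interval, (4.6) with $s=0$ gives $(\log p_i/\tilde p_i)'\ge mr_i$. So $|\log p_i/\tilde p_i|\ge mr_i/4$ on at least half of the interval, and
$$
\mathrm{KL}(p_i\|\tilde p_i)\ge\int(\sqrt{p_i}-\sqrt{\tilde p_i})^2\ge cr_i^2 .
$$

This proves the first claim. The second follows on replacing $r$ by $tr$ and letting $t\to0$, with dominated convergence justified by (4.2). ∎

From now on, fix $\epsilon>0$ with
$$
(\kappa+K)\epsilon+2J\sqrt\epsilon\le\kappa/8,\tag{4.8}
$$
and let $\ell=\ell(\epsilon)$. Dependence on $\ell$ is absorbed into $c$ and $C$.

### 4.2 Proof of Theorem 3.2

#### 4.2.1 Sketch of the proof

Let $A=I+\delta\Sigma$ with $\delta$ small, and consider the flux $u=A\nabla g$ of a function $g$. A priori $|u|^2$ can exceed the energy density $\nabla g\cdot A\nabla g$ by a factor of order $n$. We show that this does not happen in mean for solutions of the resolvent equation.

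The Bochner identity controls $\mathbb E[u\cdot\nabla^2H\,u]$; this use of it goes back to the Witten Laplacian method [12]. The Hessian is not positive pointwise, but its block averages are positive by Lemma 4.1. The bound on the diagonal of $\Sigma$ forces each coordinate of $\delta\Sigma\nabla g$ to depend only weakly on the spins of its own block. So the Hessian may be replaced by its block average. Duality then finishes the proof.

#### 4.2.2 Formal proof

Let $\mathcal Lg=-\operatorname{div}(A\nabla g)+\nabla H\cdot A\nabla g$, where $\delta>0$ is chosen in Step 2. In Steps 1 and 2, $g\in C_c^\infty$ and $u=A\nabla g$.

**Step 1.** We first replace the Hessian by its block average. Apply (A1) with the weights $\mathbb Eu_i^2$ to obtain $Z$ and the blocks $Q$.

Fix a block. Let $P$ be the $Q\times Q$ submatrix of $\nabla^2H+KI$, so that $P\succeq0$. Put $\bar P=\mathbb E_QP$, $\bar u=\mathbb E_Qu_Q$ and $\alpha=K+2\kappa$. By Lemma 4.1, $\bar P\succeq\alpha I$. Let $v=\alpha\bar P^{-1}\bar u$.

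The matrix $P$ differs from $\operatorname{diag}(U''(x_i)+K)$ by at most $J$ in norm. Applying (4.5) to these diagonal entries gives
$$
\mathbb E_Q|Pv|^2\le C(|\bar Pv|^2+|v|^2)\le C|\bar u|^2 .
$$
Write $\mathcal V_Q=\mathbb E_Q|u_Q-\bar u|^2$. Since $u_Q\cdot Pu_Q\ge2u_Q\cdot Pv-v\cdot Pv$,
$$
\begin{aligned}
\mathbb E_Q[u_Q\cdot Pu_Q]&\ge2\alpha|\bar u|^2-\alpha^2\,\bar u\cdot\bar P^{-1}\bar u+2\,\mathbb E_Q[(u_Q-\bar u)\cdot Pv]\\
&\ge\alpha|\bar u|^2-C|\bar u|\mathcal V_Q^{1/2}.
\end{aligned}
$$
Subtract $K\mathbb E_Q|u_Q|^2=K(|\bar u|^2+\mathcal V_Q)$ and use Young's inequality. This gives
$$
\mathbb E_Q[u_Q\cdot\nabla^2H\,u_Q]\ge\kappa\,\mathbb E_Q|u_Q|^2-C\mathcal V_Q .
$$
Distinct blocks are non-adjacent, so pointwise
$$
u\cdot\nabla^2H\,u\ge\sum_Qu_Q\cdot\nabla^2H\,u_Q-K|u_Z|^2-2J|u||u_Z|.
$$
Now take expectations and use $\mathbb E|u_Z|^2\le\epsilon\,\mathbb E|u|^2$ and (4.8):
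$$
\mathbb E[u\cdot\nabla^2H\,u]\ge\frac\kappa2\,\mathbb E|u|^2-C\sum_Q\mathbb E\mathcal V_Q.\tag{4.9}
$$

**Step 2.** We next bound the flux. Put $T=\nabla^2g$ and $y=\delta\Sigma\nabla g$, so that $u=\nabla g+y$. The Cauchy–Schwarz inequality for the form $\Sigma$ gives
$$
(D_jy_i)^2=\delta^2(\Sigma T)_{ij}^2\le\delta^2\Sigma_{ii}(T\Sigma T)_{jj}\le\delta\,(TAT)_{jj}.
$$
Use the Poincaré inequality (L) for $y_Q$, and bound the variance of $(\nabla g)_Q$ by its second moment. Since $|Q|\le\ell$ and $A\succeq I$,
$$
\sum_Q\mathbb E\mathcal V_Q\le2\mathcal D(g)+C\delta\,\mathbb E\operatorname{tr}(TAT)\le2\mathcal D(g)+C\delta\,\mathbb E\operatorname{tr}(ATAT).
$$
Two integrations by parts give the Bochner identity
$$
\|\mathcal Lg\|^2=\mathbb E\operatorname{tr}(ATAT)+\mathbb E[u\cdot\nabla^2H\,u].
$$
Insert (4.9), and fix $\delta$ so small that the trace term has a nonnegative coefficient. We obtain
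$$
\mathbb E|A\nabla g|^2\le C\big(\|\mathcal Lg\|^2+\mathcal D_A(g)\big).\tag{4.10}
$$
By essential self-adjointness, (4.10) extends to all $g$ in the domain of $\mathcal L$.

**Step 3.** Given $f\in\mathcal W$, let $F=(I+\mathcal L)^{-1}f$ and $X=\|\mathcal LF\|^2+\mathcal D_A(F)$. Since $f=F+\mathcal LF$, inequality (4.10) gives
$$
X=\langle f,\mathcal LF\rangle=\mathbb E[\nabla f\cdot A\nabla F]\le C\,\mathcal D(f)^{1/2}X^{1/2}.
$$
Thus $X\le C\mathcal D(f)$. Finally, $\mathcal LF=f-F$ and $\mathcal D_\Sigma\le\delta^{-1}\mathcal D_A$. ∎

### 4.3 Proof of Theorem 3.3

#### 4.3.1 Sketch of the proof

We bound $\mathcal J_r$ by a diffusion form, one vector $r$ at a time. Integrating along the segment from $x$ to $x+r$ loses a factor $e^{K|r|^2/8}$, because the segment may cross an energy barrier. Long jumps are rarely accepted, but this is not enough, since $F$ may live on the rare configurations that accept them.

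We therefore move each endpoint of an accepted jump to a much more likely position. If $b_r(x)$ is large, a short move along $r$ suffices. Otherwise the spins of $x$ are atypical in many blocks, and we resample a random selection of those blocks. Either move gains a factor $e^{-c|r|^2}$.

What remains is a jump for a marginal of $\pi$. Using (A1) at a larger scale, we split it into updates of bounded blocks and a jump of the original kind that is no longer than $r$. The gain absorbs the latter term.

#### 4.3.2 Formal proof

A constant $\ell'$ will be fixed in Step 5. Put
$$
\omega_i(r)=\sum_{j:\ \operatorname{dist}(i,j)\le\ell+\ell'}r_j^2 .
$$
Let $T(r)$ be the infimum of all $T\ge0$ for which some matrix $S\succeq0$ satisfies
$$
\mathcal J_r\le\mathcal D_S\ \text{ on }\mathcal W,\qquad S_{ii}\le T\,\frac{\omega_i(r)}{1+|r|^2}\ \text{ for all }i.\tag{4.11}
$$
We prove that $\sup_rT(r)\le C$. By density it suffices to consider $F\in C_c^\infty$.

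**Step 1.** We start with a crude bound. Since $\nabla^2H\succeq-KI$, we have $w_r(x)\le e^{K|r|^2/8}\pi(x+tr)$ for $0\le t\le1$. Writing $F(x+r)-F(x)=\int_0^1r\cdot\nabla F(x+tr)\,dt$ gives
$$
\mathcal J_r(F)\le e^{K|r|^2/8}\,\mathbb E(r\cdot\nabla F)^2 .
$$
Hence
$$
T(r)\le(1+|r|^2)e^{K|r|^2/8}.\tag{4.12}
$$
In Steps 2–5, fix $r$ with $\rho:=|r|\ge\rho_0$. The large constant $\rho_0$ is chosen last.

**Step 2.** We treat the set $\mathcal G_r=\{x:b_r(x)\ge\kappa\rho^2/4\}$. On this set, (4.2) gives $b_{tr}\le Ct^2b_r$ for $0\le t\le1$. So there is a constant $\eta\in(0,1/3]$ such that, for $0\le t\le\eta$,
$$
(1-t)H(x)+tH(x+r)-H(x+tr)=t\,b_r(x)-b_{tr}(x)\ge t\kappa\rho^2/8 .
$$
Therefore $w_r(x)\le e^{-t\kappa\rho^2/8}\pi(x+tr)$ on $\mathcal G_r$. By Minkowski's inequality,
$$
\Big(\int_{\mathcal G_r}\big(F(x+\eta r)-F(x)\big)^2w_r\,dx\Big)^{1/2}\le\|r\cdot\nabla F\|\int_0^\eta e^{-t\kappa\rho^2/16}dt\le\frac{C}{\rho^{2}}\|r\cdot\nabla F\|.
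$$
Thus, for any measurable function $h$,
$$
\int_{\mathcal G_r}(F-h)^2w_r\,dx\le\frac C{\rho^4}\|r\cdot\nabla F\|^2+2e^{-\eta\kappa\rho^2/8}\int\big(F(x+\eta r)-h(x)\big)^2\pi(x+\eta r)\,dx.\tag{4.13}
$$

**Step 3.** We show that the complement of $\mathcal G_r$ is detected by a random sample of blocks. Apply (A1) with parameter $\epsilon$ and weights $r_i^2$. By (4.4),
$$
b_r\ge\sum_Qb_{r_Q}-\big(K\epsilon/2+J\sqrt\epsilon\big)\rho^2.\tag{4.14}
$$
Blocks with $r_Q=0$ are ignored. By (4.3), there is a constant $\rho_1$ such that $b_{r_Q}\ge\kappa|r_Q|^2$ everywhere whenever $|r_Q|>\rho_1$. Call the other blocks *light*, and for them define
$$
Y_Q=\frac\kappa2-\min\Big(\frac{b_{r_Q}}{|r_Q|^2},\,C_0\Big).
$$
Then $|Y_Q|\le C$, and $Y_Q$ depends only on the spins in $N(Q)$.

For a large constant $C_0$ we also have $\mathbb E_QY_Q\le0$. Indeed, $X=b_{r_Q}/|r_Q|^2+K/2$ is nonnegative and satisfies (4.5). By Lemma 4.1, its mean is at least $a:=\kappa+K/2$. Comparing $X$ with $aX/\mathbb E_QX$ gives $\mathbb E_Q\min(X,s)\ge a-Ca^2/s$ for every $s>0$, which proves the claim.

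By (4.8) and (4.14), every $x\notin\mathcal G_r$ satisfies
$$
\sum_{Q\text{ light}}|r_Q|^2Y_Q(x)\ge\kappa\rho^2/8 .
$$

Let $\epsilon'>0$ be small. Apply (A1) a second time, with weights $a_j=r_j^2+\sum_{Q:\,j\in N(Q)}|r_Q|^2$, whose total is at most $C\rho^2$. This gives a set $Z'$ with $\sum_{j\in Z'}a_j\le\epsilon'\rho^2$, and *coarse blocks* of size at most $\ell'=\ell(\epsilon'/C)$.

Discard the light blocks for which $N(Q)$ meets $Z'$. Their total weight $\sum|r_Q|^2$ is at most $\epsilon'\rho^2$. For small $\epsilon'$, the remaining family $\mathcal Q$ therefore satisfies
$$
\sum_{Q\in\mathcal Q}|r_Q|^2Y_Q(x)\ge\kappa\rho^2/16\qquad(x\notin\mathcal G_r).
$$

Form a random family $\mathcal S$ by including each $Q\in\mathcal Q$ independently with probability $|r_Q|^2/\rho_1^2$. Write $\mathbf P$ and $\mathbf E$ for this randomness, and put
$$
k=\rho^2/\rho_1^2,\qquad B=\bigcup_{Q\in\mathcal S}Q,\qquad \Omega_r=\Big\{x:\sum_{Q\in\mathcal S}Y_Q(x)\ge\kappa k/32\Big\}.
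$$
Chebyshev's inequality gives
$$
\mathbf P(|\mathcal S|>2k)\le1/k,\qquad \mathbf P(x\notin\Omega_r)\le C/k\quad\text{for each }x\notin\mathcal G_r.\tag{4.15}
$$

Suppose that $|\mathcal S|\le2k$. Under $\pi_B$, the variables $Y_Q$, $Q\in\mathcal S$, are independent, bounded and have nonpositive means. Hoeffding's inequality [14] gives $\pi_B(\Omega_r)\le e^{-c_1k}$, with $c_1$ independent of $\epsilon'$.

Put $\tilde F=F-\mathbb E_BF$. Since $\mathbb E_Be^{c_1k\mathbf 1_{\Omega_r}}\le2$, the entropy inequality and (L) give
$$
c_1k\,\mathbb E_B[\mathbf 1_{\Omega_r}\tilde F^2]\le\operatorname{Ent}_{\pi_B}(\tilde F^2)+(\log2)\,\mathbb E_B\tilde F^2\le C\sum_{i\in B}\mathbb E_B(D_iF)^2 .
$$
If $h$ does not depend on $x_B$, write $F-h=\tilde F+\mathbb E_B(F-h)$. Using $w_r\le\pi$, we conclude that
$$
\int_{\Omega_r}(F-h)^2w_r\,dx\le\frac Ck\mathcal D_B(F)+2e^{-c_1k}\,\mathbb E(F-h)^2.\tag{4.16}
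$$

**Step 4.** We now treat both endpoints together. The blocks and the sample depend only on the numbers $|r_i|$, so the same $\mathcal S$ serves for $-r$. If $\rho_0$ is large, (4.15) shows that for every $x$ the event
$$
\{|\mathcal S|\le2k,\quad x\in\mathcal G_r\cup\Omega_r,\quad x+r\in\mathcal G_{-r}\cup\Omega_{-r}\}
$$
has probability at least $1/2$.

For each sample, let $h$ be a function that does not depend on $x_B$. On the event above, use
$$
(F(x+r)-F(x))^2\le2(F(x)-h(x))^2+2(F(x+r)-h(x))^2 .
$$
Apply (4.13) and (4.16) to the first term. For the second, substitute $y=x+r$, note that $w_r(x)=w_{-r}(y)$, and apply the same bounds with $-r$ and $h(\cdot-r)$. The result is
$$
\mathcal J_r(F)\le\frac C{\rho^4}\|r\cdot\nabla F\|^2+\frac Ck\,\mathbf E\,\mathcal D_B(F)+Ce^{-c_2\rho^2}\,\mathbf E\,\mathcal R,\tag{4.17}
$$
where $c_2=\min(\eta\kappa/8,\,c_1/\rho_1^2)$ and
$$
\mathcal R=\sum_{t\in\mathcal T}\int\big(F(x+tr)-h(x)\big)^2\pi(x+tr)\,dx,\qquad\mathcal T=\{0,\eta,1-\eta,1\}.
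$$

**Step 5.** It remains to choose $h$ and bound $\mathcal R$. Let $\bar\pi$ be the marginal density of $z=x_{V\setminus B}$, and let $\bar F=\mathbb E_BF$. Define $\bar w_v$ and $\bar{\mathcal J}_v$ from $\bar\pi$ as in Section 2.2, ignoring the coordinates of $v$ in $B$.

Take $h(z)=\bar F(z+t^*r)$, where $t^*=t^*(z)\in\mathcal T$ maximizes $\bar\pi(z+tr)$. Then
$$
\mathcal R\le4\,\mathbb E\operatorname{Var}_BF+\sum_{t,t'\in\mathcal T}\bar{\mathcal J}_{(t'-t)r}(\bar F).\tag{4.18}
$$

Let $B^+$ be the union of the coarse blocks that meet $N(B)$. Since $N(B)$ avoids $Z'$, we have $N(B)\subset B^+$. For $v=(t'-t)r$, write $v'=v\mathbf 1_{B^+}$ and $v''=v-v'$.

The vector $v''$ vanishes on $N(B)$. So $\pi(x+v'')/\pi(x)$ does not depend on $x_B$, and it equals $\bar\pi(z+v'')/\bar\pi(z)$. Every edge leaving $B^+$ ends in $Z'$, and $|v_{Z'}|\le\sqrt{\epsilon'}\rho$. Hence (4.4) gives
$$
\frac{\bar\pi(z)\,\bar\pi(z+v)}{\bar\pi(z+v')\,\bar\pi(z+v'')}=\frac{\pi(x)\,\pi(x+v)}{\pi(x+v')\,\pi(x+v'')}\le e^{J\sqrt{\epsilon'}\rho^2}.
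$$
Fix $\epsilon'$ small enough for Step 3 and so that $J\sqrt{\epsilon'}\le c_2$. This also fixes $\ell'$. We obtain
$$
\bar w_v(z)\le e^{c_2\rho^2/2}\max\{\bar\pi(z+v'),\bar\pi(z+v'')\}.
$$
Pass from $z$ to $z+v$ through whichever intermediate point has the larger density. This gives
$$
\bar{\mathcal J}_v(\bar F)\le4e^{c_2\rho^2/2}\big(\bar{\mathcal J}_{v'}(\bar F)+\bar{\mathcal J}_{v''}(\bar F)\big).\tag{4.19}
$$

The function $\mathbb E_{B^+}F$ is invariant under the shift $v'$. So (L), applied to the coarse blocks, gives
$$
\bar{\mathcal J}_{v'}(\bar F)\le4\,\mathbb E\operatorname{Var}_{B^+}F\le C\mathcal D_{B^+}(F).
$$
The conditional laws of $x_B$ given $z$ and given $z+v''$ coincide. So Jensen's inequality gives $\bar{\mathcal J}_{v''}(\bar F)\le\mathcal J_{v''}(F)$. Combining these bounds with (4.17)–(4.19),
$$
\mathcal J_r\le\frac C{\rho^4}\mathcal D_{rr^{\mathsf T}}+\frac Ck\,\mathbf E\,\mathcal D_B+Ce^{-c_2\rho^2/2}\,\mathbf E\Big[\mathcal D_{B^+}+\sum_{t,t'}\mathcal J_{v''}\Big].\tag{4.20}
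$$

**Step 6.** We close the estimate. Blocks are connected, so a union bound gives
$$
\mathbf P(i\in B)\le\mathbf P(i\in B^+)\le\omega_i(r)/\rho_1^2 .
$$
Each $v''$ satisfies $|v''|\le\rho$ and $\omega_i(v'')\le\omega_i(r)$. There are finitely many samples, and none of the vectors or sets in (4.20) depends on $F$. Thus (4.20) yields a matrix as in (4.11), with
$$
T(r)\le C+C(1+\rho^2)e^{-c_2\rho^2/2}\Big(1+\sup_{|v|\le\rho}T(v)\Big).
$$
Choose $\rho_0$ so that the coefficient of the last bracket is at most $1/2$ for all $\rho\ge\rho_0$.

For any $s>0$, the number $T_s=\sup_{|r|\le s}T(r)$ is finite by (4.12). Using (4.12) for $|r|<\rho_0$ and the last display otherwise, we get $T_s\le C+T_s/2$. Hence $\sup_rT(r)\le C$.

Fix a constant $T>\sup_rT(r)$. The pairs $(r,S)$ satisfying (4.11) form a closed set with nonempty compact sections, so $S=S(r)$ can be chosen Borel measurable [16]. The matrix $S_q=\frac12\int S(r)\,q(dr)$ satisfies $\mathcal E_q\le\mathcal D_{S_q}$. Each $\omega_i$ has boundedly many terms, so $(S_q)_{ii}\le C\Lambda(q)$. Normalizing $S_q$ proves the theorem. ∎

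### 4.4 Proof of Proposition 3.4

We average $f$ over a smoothly varying set of proposals that are accepted with probability bounded below. Put $\sigma=\tau/\sqrt n$, and define
$$
\varrho(x)=(n+|\nabla H|^2)^{1/2},\qquad e(x)=\nabla H/\varrho,\qquad a(x)=\sqrt n/\varrho .
$$
Then $|e|^2+a^2=1$.

By (A2), $|\nabla\Psi(x)|\le J|x|+J\sqrt n$. By (A3), $|U'(t)|\ge(J+3m)|t|-C$. Together these give $\sum_iU'(x_i)^2\le C\varrho^2$. Since $|U'(t)|\asymp|t|^{1+\gamma}$ at infinity, for every $s>0$ we have
$$
\Big(\sum_i(1+|x_i|)^{2\gamma}\Big)^{1/2}\le s\varrho+C_s\sqrt n.\tag{4.21}
$$
In particular $\nabla^2H$ has norm at most $C\varrho$, so $e$ and $a$ are $C$-Lipschitz.

Let $p_0=\Phi(-4)/2$, where $\Phi$ is the standard normal distribution function, and let $M_0=(3/p_0)^{1/4}$. Take a smooth $\chi_0:\mathbb R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. With $z=(y-x)/\sigma$ and $\varphi_\sigma$ the density of $q_\tau$, set
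$$
\vartheta(x,y)=\chi_0\big(M_0n^{1/4}+1-|z|_4\big)\,\chi_0\big(4a(x)-1-e(x)\cdot z\big)\,\varphi_\sigma(y-x)^{1/2},
$$
where $|z|_4$ is the $\ell^4$ norm. This function has three properties.

First, $\mathcal Z(x):=\int\vartheta^2dy\ge p_0$. For standard normal $z$, the first cutoff differs from one with probability at most $p_0$, by Markov's inequality. The second equals one when $e\cdot z\le4a-2$. This has probability at least $1/2$ if $a\ge1/2$. Otherwise $|e|\ge1/2$, and the probability is at least $\Phi(-4)$.

Second, $\vartheta^2\le C\varphi_\sigma(y-x)\,(1\wedge\pi(y)/\pi(x))$. On the support of $\vartheta$ we have $\sigma|z_i|\le C$. So (4.2), the Cauchy–Schwarz inequality and (4.21) with a small $s$ give $b_{\sigma z}(x)\le\sigma\varrho+C$. Hence
$$
H(y)-H(x)\le\sigma\varrho\,(e\cdot z+1)+C\le4\tau+C .
$$

Third, the derivative $\partial_v$ in $x$ along a unit vector $v$ satisfies
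$$
|\partial_v\vartheta|\le C\big(\sigma^{-1}(1+|v\cdot z|)+|\partial_va|+|\partial_ve\cdot z|\big)\varphi_\sigma(y-x)^{1/2}.
$$
Therefore $\int(\partial_v\vartheta)^2dy\le Cn$.

Define $g(x)=\mathcal Z(x)^{-1}\int f(y)\vartheta^2dy$ and $\Gamma(x)=\int(f(y)-f(x))^2\vartheta^2dy$. Then
$$
\partial_vg(x)=\frac2{\mathcal Z(x)}\int\big(f(y)-g(x)\big)\,\vartheta\,\partial_v\vartheta\,dy .
$$
The first and third properties and the Cauchy–Schwarz inequality give $(g-f)^2\le C\Gamma$ and $|\nabla g|^2\le Cn\Gamma$. In particular $g$ is bounded and Lipschitz, so $g\in\mathcal W$. The second property gives $\mathbb E\Gamma\le C\mathcal E_\tau(f)$. ∎

## 5. Discussion and conclusion

For homogeneous Gibbs measures satisfying (A1)–(A3), the scaling $\tau^2/n$ with independent coordinates is optimal among all random walk proposals, up to a constant. The reason is that the slow modes of these measures are not translations. A translation of the field always has an entropy cost proportional to its squared length, even where the susceptibility diverges. The massless Gaussian field is an exception because its slow modes are themselves translations.

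The results have several limits.

- The constants are not optimized, and Example 3.6 shows that they can be arbitrarily large. Learning a covariance may therefore still be worthwhile in practice.
- We do not identify the exact maximizer over $q$, and we do not compute $\lambda$.
- For inhomogeneous targets, the factor $n\Lambda(q)$ leaves room for gains from updating some sites more than others.
- State-dependent proposals such as cluster moves, and deterministic multigrid cycles, are not covered.
- Both main proofs use (A1), so they say nothing about expander graphs.

Two extensions seem natural. One is to models with a continuous symmetry, where the analogue of Lemma 4.1 fails and collective shifts may give an unbounded gain. The other is to gradient-based Metropolis algorithms at a finite step size, whose continuous-time limits are covered by Corollary 3.7.
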